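\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HN}{\mathbb{H}^N}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SL}{\mathcal{S}_\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rd}{{\rm d}}
\newcommand{\dg}{\,{\rm d}\mu}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Large-time behaviour of the Fractional Porous Medium Equation]{Large-time behaviour of the Fractional Porous Medium Equation on negatively curved manifolds}
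\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional porous medium equation; hyperbolic space; Global Harnack Principle; convergence in relative error; travelling waves; Martin boundary}
\subjclass[2020]{Primary: 35B40. Secondary: 35R01, 35R11, 35K65, 31C35, 58J35.}

\begin{abstract}
We determine the large-time behaviour of nonnegative solutions to the Fractional Porous Medium Equation on Cartan-Hadamard manifolds of pinched negative curvature. We prove explicit, matching upper and lower pointwise bounds, and we characterize the integrable data for which they hold. For exactly these data the solution converges, uniformly in relative error, to a fundamental solution whose mass depends on the direction at infinity. Convergence to a fundamental solution of fixed mass requires infinitely many moment conditions. On the hyperbolic space the asymptotic profile is a travelling wave in logarithmic time, delayed by a $\log\log t$ term. Almost all the mass lies ahead of the wave, where it obeys a generalized arcsine law.
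\end{abstract}

\maketitle

\section{Introduction}

In this paper $M$ is a Cartan-Hadamard manifold of dimension $N\ge2$ whose sectional curvature lies between two negative constants, the model being the hyperbolic space $\HN$. Our subject is the behaviour as $t\to\infty$ of nonnegative, integrable solutions to the Fractional Porous Medium Equation (FPME):
\begin{equation}\label{FPME}
\begin{cases}
\partial_t u+(-\Delta_M)^s(u^m)=0 & \text{in }(0,\infty)\times M,\\
u(0,\cdot)=u_0\ge0 & \text{in }M,
\end{cases}
\end{equation}
where $0<s<1$, $m>1$ and the power of the Laplacian is the spectral one. We describe this behaviour \emph{uniformly in relative error} on the whole of $M$. On $\HN$, in polar coordinates $(r,\omega)$, the result reads
\begin{equation}\label{intro}
u(t,x)\sim t^{-\frac1{m-1}}\,\Phi\Big(r_*(t)+\frac{\log H(\omega)}{N-1}-r\Big)\min\Big\{1,\frac{r_*(t)}r\Big\},
\end{equation}
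where
\begin{equation}\label{rstar}
r_*(t):=\frac1{N-1}\Big[\frac{\log t}{m-1}-(1-s)\log\log t\Big].
\end{equation}
Here $\Phi$ is the profile of a travelling wave, which does not depend on $u_0$, and $H(\omega)$ is the integral of $u_0$ against the Poisson kernel with pole $\omega$. Formula \eqref{intro} holds for all nontrivial compactly supported data, with no symmetry, and we find the largest class of integrable data for which it is true.

In $\R^N$ the basic theory of the FPME is due to de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{dPQRV}. V\'azquez \cite{V1} constructed the self-similar fundamental solution and used scaling to show that it attracts all solutions of the same mass. Matching pointwise bounds, known as a \emph{Global Harnack Principle} (GHP), are available on bounded domains \cite{BV,BFR}. For the local fast diffusion equation in $\R^N$, Bonforte and Simonov \cite{BS} characterized the data for which the GHP and convergence in relative error hold.

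On $\HN$ the equation was first studied in \cite{BBGG}. Berchio, Bonforte, Grillo and Muratori \cite{BBGM} then treated a wide class of manifolds, and under negative curvature they proved
\begin{equation}\label{smoothlog}
\|u(t)\|_\infty\le C\,t^{-\frac1{m-1}}(\log t)^{\frac s{m-1}}\qquad\text{for large }t.
\end{equation}
Existence and smoothing estimates under nonnegative Ricci curvature were recently obtained in \cite{vCGM}. These works do not describe the shape of solutions. The last two open problems in \cite[Section 7]{BBGM} ask for fundamental solutions and their asymptotic role, for an explicit GHP, for convergence in relative error to the fundamental solution of the same mass, and for the class of data that enjoy these properties. We answer these questions on every manifold satisfying the hypotheses under which \eqref{smoothlog} is stated there. The answer on convergence is negative in general, and Theorem \ref{T3} gives the statement that replaces it.

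The closest asymptotic results concern local or linear equations. For $s=1$, V\'azquez \cite{V2} found the fundamental solution on $\HN$ and an explicit travelling wave, and obtained precise asymptotics for radial, compactly supported data. Two-sided bounds on more general negatively curved manifolds are in \cite{GMV}. In that case the support stays compact, so that there is no tail, and no $\log\log t$ term appears on $\HN$. For the heat equation on $\HN$, non-radial solutions need not approach the heat kernel \cite{V3}, and a profile that remembers the datum is identified in \cite{CGM}; see \cite{Pa} for the Poisson semigroup.

We work with the equation satisfied by the potential $(-\Delta_M)^{-s}u$. This idea goes back to Pierre \cite{Pi}. It was applied to the FPME in \cite{V1,BV}, and Kim and McCann \cite{KM} used comparison of potentials to study large-time behaviour. We recover $u$ from its potential through the B\'enilan-Crandall inequality \cite{BC}, as in \cite{BV,BBGM}. Neither scaling nor symmetry is available in our setting. Our main tool is an approximate solution whose potential is a \emph{concave function of the fractional Green function}. Its fractional Laplacian is the integral of a nonnegative quantity, so it can be estimated from both sides. To do so we use Ancona's inequality \cite{An}, by which $M$ resembles a regular tree when distances are measured by the logarithm of the Green function. This point of view is familiar for random walks on hyperbolic groups \cite{BHM}.

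Section \ref{S2} contains the assumptions and the main results. In Section \ref{S3} we prove the potential estimates and a maximum principle. The approximate solution is built in Section \ref{S4}. Section \ref{S5} deals with the class of data and completes the proof of the GHP. Convergence in relative error is proved in Section \ref{S6}, and the hyperbolic space is treated in Section \ref{S7}. Section \ref{S8} lists some open problems.

\section{Preliminaries and statements of the main results}\label{S2}

\subsection{Notation}
We write $\mu$ for the volume measure, $r=r(x,y)$ for the distance and $B_r(x)$ for geodesic balls. A pole $o\in M$ is fixed, and $(x|y):=\frac12[r(x,o)+r(y,o)-r(x,y)]$ is the Gromov product. We set
\[
p:=\frac1{m-1},\qquad q:=smp=s+sp,\qquad \vartheta:=\frac1{2s+N(m-1)},
\]
so that $mp=p+1$. The symbol $f\lesssim g$ means $f\le Cg$ with $C$ independent of the space and time variables, $f\asymp g$ means $f\lesssim g\lesssim f$, and $f\sim g$ means $f/g\to1$. A kernel and the associated integral operator carry the same name.

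\subsection{Geometric assumptions and consequences}

\begin{assum}\label{A}
The manifold $M$ is complete, simply connected, of dimension $N\ge2$, and $-\mathsf k\le{\rm sec}(M)\le-\mathsf c$ for some $\mathsf k\ge\mathsf c>0$.
\end{assum}

This is in force throughout. It is equivalent to Assumptions 2.1 and 2.3 of \cite{BBGM} taken together. We recall the classical facts that we need; their constants do not depend on $o$.

The manifold is stochastically complete, and the bottom $\lambda_1$ of its spectrum is positive. By comparison with constant curvature \cite{Ch,DM}, the heat kernel $h_t(x,y)$ satisfies
\begin{equation}\label{heat}
h_t\lesssim t^{-\frac N2}e^{-\frac{r^2}{5t}},\qquad h_t\lesssim e^{-\lambda_1t}\ \text{ if }t\ge1,\qquad h_t\ge c_A\,t^{-\frac N2}\ \text{ if }r^2\le At\le A^2 .
\end{equation}
The local gradient estimate \cite{SZ} and the Harnack inequality \cite{LY} give
\begin{equation}\label{grad}
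|\nabla h_t|\lesssim(t\wedge1)^{-1/2}\,h_{t+t\wedge1}.
\end{equation}
Let $g:=\int_0^\infty h_t\,\rd t$ be the Green function of $-\Delta_M$, and put $d(x,y):=\log_+(1/g(x,y))$. By comparison $1+d\asymp1+r$, and by \cite{CY} the functions $d(\cdot,y)$ are uniformly Lipschitz. \emph{Ancona's inequality} \cite{An} states that
\begin{equation}\label{ancona}
|d(x,y)-d(x,z)-d(z,y)|\le C\qquad\text{for all $z$ on the geodesic segment }[x,y].
\end{equation}
Triangles are uniformly thin: the point $z\in[o,x]$ with $r(o,z)=(x|y)$ is at bounded distance from both $[o,y]$ and $[x,y]$.

Let $\partial M$ be the sphere at infinity. By \cite{AS}, for each $\omega\in\partial M$ the limit
\[
\PP(y,\omega):=\lim_{x\to\omega}\frac{g(x,y)}{g(x,o)}
\]
exists and is a minimal positive harmonic function of $y$. Moreover, every positive harmonic function is the integral of $\PP(\cdot,\omega)$ against a finite measure on $\partial M$. On $\HN$, $\PP$ is the usual Poisson kernel. For $x\ne o$ we let $\omega(x)\in\partial M$ be the endpoint of the ray from $o$ through $x$.

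The fractional Green function, the jump kernel and the fractional heat kernel are
\[
\G:=\frac1{\Gamma(s)}\int_0^\infty h_t\,t^{s-1}\rd t,\qquad K:=\frac s{\Gamma(1-s)}\int_0^\infty h_t\,t^{-1-s}\rd t,\qquad T_\sigma:=\int_0^\infty h_t\,\eta_\sigma(t)\,\rd t .
\]
Here $\eta_\sigma(t)=\sigma^{-1/s}\eta_1(t\sigma^{-1/s})$ is the density of the $s$-stable subordinator. The function $\eta_1$ is positive, vanishes to infinite order at $0$, and $t^{1+s}\eta_1(t)\to s/\Gamma(1-s)$ as $t\to\infty$. Hence $\G\lesssim r^{2s-N}$, $K\lesssim r^{-N-2s}$, and
\begin{equation}\label{Tk}
T_\sigma\lesssim\min\{\sigma^{-\frac N{2s}},\sigma K\},\qquad \lim_{\sigma\to0}\frac{T_\sigma}\sigma=K,\qquad T_\sigma\ge c_A\,\sigma^{-\frac N{2s}}\ \text{ if }r^{2s}\le A\sigma\le A^2 .
\end{equation}
Also $T_\sigma1=1$ and $\G=\int_0^\infty T_\sigma\,\rd\sigma$. If $f\in L^1\cap L^\infty$, then $\G f$ is continuous, vanishes at infinity, and
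\begin{equation}\label{GT}
\G f-T_\sigma\G f=\int_0^\sigma T_\theta f\,\rd\theta .
\end{equation}

\subsection{Solutions and fundamental solutions}
For $0\le u_0\in L^1(M)$, \emph{the solution} to \eqref{FPME} is the weak dual solution constructed in \cite{BBGM}, that is, the $L^1$ limit of the mild solutions with truncated data. We use the following properties, for which see \cite[Theorem 2.6 and Section 5]{BBGM}.
\begin{itemize}
\item[(S1)] Solutions form a continuous semigroup of order-preserving contractions in $L^1(M)$, along which the $L^\infty$ norm does not increase. For $\m>0$, the solution with datum $\m u_0$ is $\m\,u(\m^{m-1}t)$.
\item[(S2)] The function $t\mapsto t^pu(t,x)$ is nondecreasing.
\item[(S3)] $\|u(t)\|_\infty\le C\|u_0\|_1^{2s\vartheta}\,t^{-N\vartheta}$.
\item[(S4)] $\G u(t_0)-\G u(t_1)=\int_{t_0}^{t_1}u^m\,\rd t$ for $0<t_0<t_1$, and for $t_0=0$ if $u_0$ is bounded.
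\end{itemize}
By (S2), (S4) and continuity, $\G u(t,x)$ is a concave function of $t^{-p}$ for every $x$. We always use the representative of $u$ given by the right derivative, $u^m:=-\partial_t^+\G u$. Then (S2) and (S4) hold at every point, and so does
\begin{equation}\label{BC}
\Big(\frac{t_0}{t_1}\Big)^{mp}u^m(t_0)\le\frac{\G u(t_0)-\G u(t_1)}{t_1-t_0}\le\Big(\frac{t_1}{t_0}\Big)^{mp}u^m(t_1).
\end{equation}

\begin{defi}
A \emph{fundamental solution} of mass $\m>0$ and pole $o$ is a family of nonnegative integrable functions $v(t)$, $t>0$, with two properties: $v(t_0+\cdot)$ is the solution with datum $v(t_0)$ for each $t_0>0$, and $\int_Mv(t)\varphi\dg\to\m\,\varphi(o)$ as $t\to0$ for all bounded continuous $\varphi$.
\end{defi}

\subsection{Main results}
The role of the radial variable is played by
\[
b(x):=1+d(x,o),
\]
which equals $(N-1)r(x,o)+O(1)$ on $\HN$. Put $\gamma(\beta):=e^{1-\beta}\beta^{s-1}$, and for $t\ge1$ define $R=R(t)\ge1$ by $\gamma(R)=t^{-p}$. Thus $R'(t)\asymp1/t$, and $R(t)=p\log t-(1-s)\log\log t+O(1)$ as $t\to\infty$. With $\xi=\xi(t,x):=R(t)-b(x)$ we set
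\begin{equation}\label{Theta}
\Theta(t,x):=t^{-p}\begin{cases}(1+\xi)^{sp}&\text{if }\xi\ge0,\\[2pt] \dfrac{e^{\xi}}{(1+|\xi|)^{s}}\,\dfrac{R(t)}{b(x)}&\text{if }\xi\le0,\end{cases}
\qquad F(x):=\Theta(1,x)=\frac{e^{1-b(x)}}{b(x)^{1+s}} .
\end{equation}

\begin{thm}[Fundamental solution]\label{T1}
For every $\m>0$ there is a unique fundamental solution $\B_\m$ of mass $\m$ and pole $o$. Writing $\B:=\B_1$, we have $\B_\m(t)=\m\,\B(\m^{m-1}t)$, and there is $C>0$ such that
\[
C^{-1}\,\Theta(t,x)\le\B(t,x)\le C\,\Theta(t,x)\qquad\forall t\ge1,\ \forall x\in M.
\]
\end{thm}

Let $\ell(x):=F(x)^{\frac{m-1}{2s}}$. We denote by $\X$ the set of nonnegative $u_0\in L^1(M)$ such that
\begin{equation}\label{classX}
\sup_{x\in M}\ \frac1{F(x)\,\ell(x)^N}\int_{B_{\ell(x)}(x)}u_0\dg<\infty .
\end{equation}
This class does not depend on $o$. It contains the compactly supported data and those bounded by a multiple of $F$.

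\begin{thm}[Global Harnack Principle]\label{T2}
Let $0\le u_0\in L^1(M)$, $u_0\not\equiv0$. For every $t_0>0$ the ratio $u/\B$ has a positive infimum on $[t_0,\infty)\times M$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $u_0\in\X$;
\item[(ii)] $u(t)/\B(t)$ is bounded on $M$ for some $t>0$;
\item[(iii)] $u/\B$ is bounded on $[t_0,\infty)\times M$ for every $t_0>0$.
\end{itemize}
\end{thm}

\begin{thm}[Convergence in relative error]\label{T3}
Let $u_0\in\X$, $u_0\not\equiv0$. Then
\begin{equation}\label{H}
H(\omega):=\int_M\PP(y,\omega)\,u_0(y)\dg(y)
\end{equation}
is positive and continuous on $\partial M$, and
\begin{equation}\label{relerr}
\lim_{t\to\infty}\ \sup_{x\ne o}\left|\frac{u(t,x)}{\B_{H(\omega(x))}(t,x)}-1\right|=0 .
\end{equation}
For a general datum $0\le u_0\in L^1(M)$ and $\m>0$, the ratio $u(t)/\B_\m(t)$ tends to $1$ uniformly if and only if $u_0\in\X$ and
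\begin{equation}\label{moments}
\int_M\varphi\,u_0\dg=\m\,\varphi(o)\qquad\text{for every positive harmonic function }\varphi .
\end{equation}
\end{thm}

\begin{thm}[The asymptotic profile on $\HN$]\label{T4}
Let $M=\HN$ and $n:=N-1$. There is a positive, continuous, nondecreasing function $\Phi$ on $\R$, depending only on $N,s,m$, such that \eqref{intro} holds as $t\to\infty$, uniformly in $x$, for every nontrivial $u_0\in\X$. As $z\to+\infty$,
\begin{equation}\label{Phi}
\Phi(z)\sim C_+\,z^{sp},\qquad\Phi(-z)\sim C_-\,e^{-nz}z^{-s},
\end{equation}
where
\[
C_+:=\left[\frac{p\,\Gamma(1+sp)}{n^s\,\Gamma(1+q)}\right]^p,\qquad C_-:=\frac{2^n}{|\mathbb S^n|}\,\frac{\sin\pi s}\pi\Big(\frac np\Big)^{1-s}.
\]
In the upper half-space model, $t^{-p}\,\Phi\big(\frac pn\log t+\log x_N\big)$ solves the FPME in the sense of distributions.
\end{thm}

\begin{cor}[Distribution of the mass on $\HN$]\label{C5}
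Let $M=\HN$, and let $\mathcal A(r):=|\mathbb S^n|\sinh^nr$ be the area of a sphere of radius $r$. Define $\Pi(t,r):=0$ for $r\le r_*(t)$ and
\[
\Pi(t,r):=\frac{\sin\pi s}\pi\,\frac{r_*(t)^s}{\mathcal A(r)\,r\,(r-r_*(t))^s}\qquad\text{for }r>r_*(t).
\]
Then $\|u(t)-H(\omega)\,\Pi(t,r)\|_1\to0$ for \emph{every} $0\le u_0\in L^1(\HN)$, where $H\in L^1(\mathbb S^n)$ is given by \eqref{H}.
\end{cor}

\begin{rem}
\leavevmode
\begin{itemize}
\item Condition \eqref{moments} forces $\m=\|u_0\|_1$. It holds for radial data on $\HN$, and it already fails for a datum that is radial about a point other than $o$. By Theorem \ref{T2}, neither \eqref{intro} nor \eqref{relerr} can hold with a bounded $H$ if $u_0\notin\X$.
\item On $\HN$ and for nontrivial $u_0\in\X$, estimate \eqref{smoothlog} becomes $\|u(t)\|_\infty\sim C_+t^{-p}(\frac pn\log t)^{sp}$. At $s=1$ one formally has $C_+^{m-1}=1/(mn)$, the slope of the wave in \cite{V2}.
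\item Under the normalized measure $u(t)\dg$, the law of $r/r_*(t)$ converges to the one with density $\frac{\sin\pi s}{\pi}y^{-1}(y-1)^{-s}$ on $(1,\infty)$. This is the Dynkin-Lamperti law of the position at which an $s$-stable subordinator first exceeds the level $1$, see \cite[Chapter III]{Be}. For $u_0\in\X$, the mass in the ball of radius $r_*(t)$ is only of order $(\log t)^{s-1}$, which accounts for the delay in \eqref{rstar}.
\end{itemize}
\end{rem}

\section{Green function and potential estimates}\label{S3}

\subsection{Integrals over level sets of the Green function}

\begin{lem}\label{kernels}
For $r(x,y)\ge1/2$ we have
\[
\G\asymp g\,r^{s-1},\qquad K\asymp g\,r^{-1-s},\qquad|\nabla\G|\lesssim\G,\qquad|\nabla K|\lesssim K,\qquad|\Delta_M\G|\lesssim\G/r,
\]
while $K\gtrsim1$ for $r\le1$. The function $\overline\G:=\G h_1(\cdot,o)$ satisfies $\overline\G\asymp\gamma(b)$ and $|\nabla\overline\G|\lesssim\overline\G$ on $M$.
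\end{lem}

\begin{proof}
We claim that $\int_0^\infty h_t\,t^\alpha\rd t\asymp g\,r^\alpha$ for $r\ge1/2$ and every $\alpha\in\R$. For bounded $r$ both sides are of order one, by \eqref{heat}. For large $r$ we have $g\ge e^{-C_0r}$. If $\varepsilon$ is small, \eqref{heat} shows that the times outside $[\varepsilon r,r/\varepsilon]$ contribute $O(e^{-2C_0r})$ both to the integral and to $g$. The claim follows, and the same argument applies to $\overline\G=\Gamma(s)^{-1}\int_1^\infty h_t(t-1)^{s-1}\rd t$. The gradient bounds then follow from \eqref{grad}. Finally, an integration by parts gives $\Gamma(s)\Delta_M\G=(1-s)\int_0^\infty h_t\,t^{s-2}\rd t$, and $K\gtrsim1$ for $r\le1$ is clear from \eqref{heat}.
\end{proof}

For integers $j\ge1$ we consider the shells $S_j:=\{j\le b<j+1\}$.

\begin{lem}\label{shell}
We have $\mu(S_j)\lesssim e^j$. For every $\alpha\in\R$, uniformly in $x$ and $j$,
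\begin{equation}\label{shelleq}
\int_{S_j}e^{-d(x,y)}(1+r(x,y))^\alpha\dg(y)\asymp(1+|j-b(x)|)^\alpha\min\{1,e^{j-b(x)}\}.
\end{equation}
If $j\le b(x)$ and the integral is restricted to $\{y:(x|y)\le A\}$, the upper bound gains a factor $C_Ae^{-j/2}$.
\end{lem}

\begin{proof}
Take a smooth, concave, nondecreasing $\Psi$ which is the identity on $(0,e^{-j}]$, is constant on $[e^{1-j},\infty)$, and has $|\Psi''|\lesssim e^j$. Put $\psi:=\Psi(g(\cdot,o))$. Then $0\le-\Delta_M\psi\lesssim e^{-j}\mathbf 1_{S_j}$. Since $\psi=g(\cdot,o)$ outside a compact set, $-\Delta_M\psi$ has integral one and $\psi$ is its Green potential. Thus $\lambda_1\int\psi^2\le\int\psi(-\Delta_M\psi)\le e^{1-j}$. As the pole is arbitrary, this yields
\begin{equation}\label{vol}
\mu\{y:d(z,y)\le j\}\lesssim e^j\qquad\forall z\in M.
\end{equation}

For $y\in S_j$ let $z\in[o,x]$ satisfy $r(o,z)=(x|y)$, and let $i$ be the integer part of $b(z)$. By \eqref{ancona} and the thinness of triangles,
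\[
d(z,y)=j-i+O(1),\qquad d(x,y)=b(x)+j-2i+O(1),\qquad k:=b(x)\wedge j-i\ge-C.
\]
For fixed $i$, the points $z$ lie in a set of bounded diameter, again by \eqref{ancona}. By \eqref{vol}, the corresponding points $y$ have measure $\lesssim e^{j-i}$. They contribute to \eqref{shelleq} at most
\[
C\,e^{-k}(1+|k|)^{|\alpha|}\,(1+|j-b(x)|)^\alpha\min\{1,e^{j-b(x)}\}.
\]
Summing over $i$ gives the upper bound. If $(x|y)\le A$ and $j\le b(x)$, then $k\ge j-C_A$, which gives the last assertion.

For the lower bound, the representation of $\psi$ as a potential gives
\[
\int_{S_j}g(x,y)\dg(y)\gtrsim e^j\psi(x)\gtrsim\min\{1,e^{j-b(x)}\}.
\]
Here we may replace $g$ by $e^{-d}$. Indeed, $g\le C_\varepsilon e^{-d}$ outside $B_\varepsilon(x)$, the integral of $g$ over $B_\varepsilon(x)$ is uniformly small, and this ball meets $S_j$ only if $|j-b(x)|\lesssim1$. This settles $\alpha=0$. The general case follows from the Cauchy-Schwarz inequality and the upper bound with exponent $-\alpha$.
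\end{proof}

Summing over shells we find that $F\in L^1(M)$, that $\int_{M\setminus B_1(x)}K\,r^{s/2}\dg\lesssim1$, and that
\begin{equation}\label{KF}
\int_{M\setminus B_1(x)}K(x,y)F(y)\dg(y)\lesssim F(x),\qquad\text{hence}\quad T_\sigma F\lesssim F\quad\text{for }\sigma\le2 .
\end{equation}

We also record some elementary properties of $\Theta$. The function $t^p\Theta$ is nondecreasing in $t$. The value of $\Theta$ changes by a bounded factor if $\log t$ or $b$ changes by a bounded amount. When $b\ge R$,
\begin{equation}\label{Thetaout}
\Theta=\frac{e^{1-b}R^s}{b\,(1+b-R)^s}\ge R^sF,
\end{equation}
and this expression increases with $t$. In the same range, for any fixed $c>0$,
\begin{align}
e^{-b}\sum_{1\le j\le R}j^{s-1}(1+b-j)^{-1-s}&\asymp\Theta,\label{sum1}\\
e^{-b}R^{s-1}\sum_{j\ge1}e^{-c|j-R|}(1+|b-j|)^{-1-s}&\lesssim\Big(\frac1R+\frac1{1+b-R}\Big)\Theta.\label{sum2}
\end{align}
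The sum in \eqref{sum2} is $O((1+b-R)^{-1-s})$, and \eqref{sum1} follows from the identity
\begin{equation}\label{beta}
\int_0^R\beta^{s-1}(a-\beta)^{-1-s}\rd\beta=\frac{R^s}{s\,a\,(a-R)^s}\qquad(a>R).
\end{equation}

\subsection{Potentials near the sphere at infinity}

\begin{lem}\label{martin}
If $0\le f\lesssim F$, then for every $\omega\in\partial M$
\[
\lim_{x\to\omega}\frac{\G f(x)}{\G(x,o)}=\int_M\PP(y,\omega)f(y)\dg(y)<\infty .
\]
In particular, the right-hand side is continuous in $\omega$.
\end{lem}

\begin{proof}
As $x\to\omega$, Lemma \ref{kernels} shows that the functions $y\mapsto\G(x,y)/\G(x,o)$ are locally equi-Lipschitz and that their Laplacians tend to zero locally uniformly. Every limit is harmonic, equals $1$ at $o$, and is at most $C\,\PP(\cdot,\omega)$. By minimality it is $\PP(\cdot,\omega)$. This proves the lemma when $f$ has compact support. For $b=b(x)$ large, Lemma \ref{shell} gives
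\[
\int_{\{b(y)\ge A\}}\G(x,y)F(y)\dg(y)\lesssim F(x)+e^{-b}\sum_{A\le j\le b}j^{-1-s}(1+b-j)^{s-1}\lesssim(A^{-s}+b^{-s})\,\G(x,o),
\]
and we conclude by letting $A\to\infty$ through the integers.
\end{proof}

\subsection{A maximum principle}
We use $L:=(-\Delta_M)^s$ in the following weak sense, which requires no regularity theory. Let $E$ be continuous with $|E|\lesssim(1+r(\cdot,o))^{s/2}$, and let $f$ be bounded. We write $LE\le f$ if
\[
\limsup_{\sigma\to0}\frac1\sigma\int_M\zeta\,(E-T_\sigma E)\dg\le\int_M\zeta f\dg
\]
for all bounded, compactly supported $\zeta\ge0$. The relations $LE\ge f$ and $LE=f$ are defined accordingly. We shall use four facts.
\begin{itemize}
\item[(L1)] $L\G f=f$ for $f\in L^1\cap L^\infty$, by \eqref{GT}.
\item[(L2)] For $\chi\in C_c^\infty(M)$, subordination gives $\|L\chi\|_\infty\lesssim\|\chi\|_\infty+\|\Delta_M\chi\|_\infty$. Outside the support, $L\chi=-K\chi$.
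\item[(L3)] If $\Psi$ is $C^1$, concave and nondecreasing, then $L\Psi(E)\ge\Psi'(E)LE$. Indeed, $\Psi(E)-T_\sigma\Psi(E)\ge\Psi'(E)(E-T_\sigma E)$.
\item[(L4)] Let $\tilde r:=(1+r(\cdot,x_0)^2)^{1/2}$ and $\rho:=\tilde r^{s/2}$. Then $L\rho\ge-C\,\tilde r^{-s}\rho$. Indeed, $\Delta_M\tilde r\le C$ and Jensen's inequality give $h_t\rho\le(\tilde r+Ct)^{s/2}$, and $\eta_\sigma(t)\lesssim\sigma t^{-1-s}$.
\end{itemize}

\begin{lem}\label{MP}
Let $0<t_0<t_1$, and let $\Omega$ be a ball or the whole of $M$. Let $E$ be continuous on $[t_0,t_1]\times M$, with the above growth, and Lipschitz in $t$ locally uniformly in $x$. Suppose that $E(t_0)\le0$ in $\Omega$ and that, for each $\varepsilon>0$, the sets $\{E(t)>\varepsilon\}\cap\Omega$ lie in a fixed compact subset of $\Omega$. Let $LE(t)\le f(t)$ with $f$ bounded, and put
\[
\hat f(t,x):=f(t,x)+\int_{M\setminus\Omega}K(x,y)E(t,y)\dg(y).
\]
Then $E\le0$ in $[t_0,t_1]\times\Omega$, provided that one of the following holds a.e.\ where $x\in\Omega$ and $E>0$:
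\begin{itemize}
\item[(a)] $\partial_tE+a\hat f\le0$, where $a\ge0$ is bounded and $t^\kappa a$ is nondecreasing in $t$ for some $\kappa\ge0$;
\item[(b)] $\hat f\le f_1-f_2$ and $\partial_tE\le f_2^m-f_1^m$, where $f_1,f_2\ge0$ are bounded and $t^\kappa f_2$ is nondecreasing in $t$ for some $\kappa\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
By convexity, (b) implies (a) with $a=mf_2^{m-1}$. Assume (a). Let $E_\varepsilon:=E-\varepsilon(1+t-t_0)$ and $\zeta:=(E_\varepsilon)_+\mathbf 1_\Omega$. The function $\hat f$ is bounded on $\{\zeta>0\}$, so $\partial_tE_\varepsilon+(a+\delta)\hat f\le0$ there for some $\delta>0$. Since $E_\varepsilon\le\zeta+E\mathbf 1_{M\setminus\Omega}$ and $T_\sigma$ is a contraction in $L^2$,
\[
\int\zeta(E-T_\sigma E)=\int\zeta(E_\varepsilon-T_\sigma E_\varepsilon)\ge-\int\zeta\,T_\sigma(E\mathbf 1_{M\setminus\Omega}).
\]
Dividing by $\sigma$ and using \eqref{Tk}, we get $\int\zeta\hat f\dg\ge0$ at each time. The weight $w:=t^{-\kappa}(a+\delta)^{-1}$ is nonincreasing in $t$. Therefore
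\[
\int_Mw\,\zeta^2(t)\dg\le2\int_{t_0}^t\!\int_Mw\,\zeta\,\partial_\tau E_\varepsilon\dg\,\rd\tau\le-2\int_{t_0}^t\tau^{-\kappa}\int_M\zeta\hat f\dg\,\rd\tau\le0 .
\]
Thus $\zeta=0$, and we let $\varepsilon\to0$.
\end{proof}

Unless stated otherwise, we take $\Omega=M$. Applying (b) to $\G u_1-\G u_2$ minus a constant, we see that for any two solutions with data in $L^1\cap L^\infty$
\begin{equation}\label{potcomp}
t\mapsto\sup_M\,(\G u_1(t)-\G u_2(t))_+\quad\text{is nonincreasing on }[0,\infty).
\end{equation}

\section{An approximate solution and two-sided estimates}\label{S4}

By (S4), the potential $U=\G u$ solves $-\partial_tU=(LU)^m$. We now solve this equation up to multiplicative constants.

\begin{prop}\label{approx}
There are $t_0\ge1$ and functions $\U,P$ on $[t_0,\infty)\times M$ such that
\[
\U(t)=\G P(t),\qquad P\asymp\Theta,\qquad-\partial_t\,\U\asymp\Theta^m .
\]
\end{prop}

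\begin{proof}
Define $\tilde b\ge1$ by $\gamma(\tilde b)=\overline\G/\max\overline\G$. By Lemma \ref{kernels}, $\tilde b$ is Lipschitz and $\tilde b-b$ is bounded. Replacing $b$ by $\tilde b$ changes $\Theta$ by a bounded factor, so in this proof $b$ stands for $\tilde b$. On $S_j$ we then have $b=j+O(1)$. We write $\Theta(t,\beta)$ for the value of $\Theta$ where $b=\beta$.

\smallskip\noindent\textbf{Construction.} For $\beta\ge1$ define
\begin{alignat*}{3}
\lambda(t,\beta)&:=\tfrac12\,t^{-p}\Big(1+\frac{R-\beta}{2q}\Big)^{q-1},\qquad&\nu&:=1-\lambda/\gamma\qquad&&\text{if }\beta\le R,\\
\lambda(t,\beta)&:=\tfrac12\,t\,\Theta(t,\beta)^m,&\nu&:=\lambda/\gamma&&\text{if }\beta\ge R .
\end{alignat*}
In these two ranges we have, respectively,
\[
1-\nu=\tfrac12e^{\beta-R}\Big(1+\frac{R-\beta}{2q}\Big)^{q-1}\Big(\frac\beta R\Big)^{1-s},\qquad
\nu=\tfrac12\,\frac{e^{-(m-1)(\beta-R)}}{(1+\beta-R)^{sm}}\Big(\frac R\beta\Big)^{m-1+s}.
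\]
So $\nu$ is continuous and $\nu=1/2$ at $\beta=R$. Logarithmic differentiation in $R$ and in $\beta$ gives
\begin{equation}\label{nu}
t\,\gamma\,\partial_t\nu\asymp-\gamma\,\partial_\beta\nu\asymp\lambda ,
\end{equation}
and in particular $0<\nu<1$. We set
\[
\U(t,x):=\int_{b(x)}^\infty|\gamma'(\beta)|\,(1-\nu(t,\beta))\,\rd\beta .
\]
Since $|\gamma'|\asymp\gamma$, \eqref{nu} yields
\begin{equation}\label{Ut}
-t\,\partial_t\,\U\asymp\int_b^\infty\lambda\,\rd\beta\asymp t\,\Theta^m .
\end{equation}
In the last step, $\lambda$ decays exponentially for $\beta\ge R$, while for $b\le R$ both sides are comparable to $t^{-p}(1+\xi)^q$.

As a function of $\gamma(b)$, $\U$ is concave, with derivative $1-\nu$. Writing $b=b(x)$ and $b'=b(y)$, Taylor's formula gives
\[
\U(x)-\U(y)=(1-\nu(b))\,(\gamma(b)-\gamma(b'))+D(b,b'),
\]
where
\[
D(b,b'):=\Big|\int_b^{b'}|\gamma(\beta)-\gamma(b')|\,|\partial_\beta\nu|\,\rd\beta\Big| .
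\]
We define
\begin{equation}\label{P}
P(t,x):=(1-\nu(b))\,\frac{h_1(x,o)}{\max\overline\G}+\int_MK(x,y)\,D(b,b')\dg(y).
\end{equation}
Once we know that $P\lesssim\Theta$, \eqref{Tk} and \eqref{GT} show that $(\U-T_\sigma\U)/\sigma\to P$ pointwise and boundedly. Hence $\U-T_\sigma\U=\int_0^\sigma T_\theta P\,\rd\theta$. As $0\le T_\sigma\U\lesssim T_\sigma\overline\G\to0$ for $\sigma\to\infty$, we get $\U=\G P$. It remains to prove that $P\asymp\Theta$.

\smallskip\noindent\textbf{Upper bound.} Note that $\lambda(t,b)\lesssim\Theta$. For $b\le R$ this holds because $q-1<sp$, and for $b\ge R$ because $\Theta\le t^{-p}$. Since $h_1(\cdot,o)\lesssim F\le\gamma(b)$, the first term of \eqref{P} is $\lesssim\lambda$ if $b\le R$, and $\lesssim F\le\Theta$ if $b\ge R$. On $B_1(x)$ we have $D\lesssim\lambda(t,b)\,r(x,y)^2$, so this ball contributes $O(\lambda)$. Outside it we use Lemma \ref{shell} with $\alpha=-1-s$.

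Consider first the points with $b'\ge b$, where $D\lesssim\int_b^{b'}\lambda\,\rd\beta$. If $b\ge R$, they contribute $O(t\Theta^m)=O(\Theta)$. If $b\le R$, then $D\lesssim t^{-p}(1+\xi)^q\min\{1,\frac{b'-b}{1+\xi}\}$, and they contribute at most a multiple of
\[
t^{-p}(1+\xi)^q\sum_{k\ge1}k^{-1-s}\min\Big\{1,\frac k{1+\xi}\Big\}\lesssim t^{-p}(1+\xi)^{q-s}=\Theta .
\]
Next consider $b'\le b$, where $D\le\gamma(b')(\nu(b')-\nu(b))$. If $b\le R$, the contribution is at most a multiple of
\[
(1-\nu(b))\,e^{-b}\sum_{1\le j\le b}j^{s-1}(1+b-j)^{-1-s}\lesssim(1-\nu(b))\,\gamma(b)=\lambda(t,b).
\]
If $b\ge R$, it is at most a multiple of $e^{-b}\sum_{1\le j\le b}j^{s-1}\nu(j)(1+b-j)^{-1-s}$. The terms with $j\le R$ give $O(\Theta)$ by \eqref{sum1}, and the others by \eqref{sum2}.

\smallskip\noindent\textbf{Lower bound.} All terms in \eqref{P} are nonnegative. Let $b\le R+1$. For $b'\ge R+3$ we have
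\[
D\gtrsim\int_b^{R+2}\lambda\,\rd\beta\gtrsim t^{-p}(1+\xi_+)^q .
\]
By Lemma \ref{shell}, the integral of $K(x,\cdot)$ over these points is $\gtrsim(1+\xi_+)^{-s}$. Hence $P\gtrsim\Theta$. Now let $b\ge R+1$. For $b'\le R-1$ we have $D\gtrsim\gamma(b')(\nu(R)-\nu(R+1))\gtrsim\gamma(b')$, so that
\[
P\gtrsim e^{-b}\sum_{1\le j\le R-C}j^{s-1}(1+b-j)^{-1-s}.
\]
By \eqref{sum1} this is $\gtrsim\Theta$ as soon as $R\ge2C+2$, a condition which fixes $t_0$.
\end{proof}

\begin{prop}\label{twosided}
Let $u$ be the solution with datum $0\le u_0\in L^1(M)$.
\begin{itemize}
\item[(a)] If $u_0\le AF$, then $u(t)\le C_A\,\Theta(1+t)$ for all $t\ge0$.
\item[(b)] If $u_0\not\equiv0$ and $t_*>0$, then there is $c>0$ such that $u(t)\ge c\,\Theta(1+t)$ for all $t\ge t_*$.
\end{itemize}
\end{prop}

\begin{proof}
Let $w$ be the solution on $[t_0,\infty)$ with $w(t_0)=P(t_0)$, and let $c_0\Theta\le P$. For a large constant $A_0$, Proposition \ref{approx} gives $-A_0\,\partial_t\U\ge P^m$ and $-A_0^{-1}\partial_t\U\le(c_0\Theta)^m$. Lemma \ref{MP}(b) then yields
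\[
\U\big(t_0+A_0(t-t_0)\big)\le\G w(t)\le\U\big(t_0+(t-t_0)/A_0\big).
\]
For the second inequality, $f_1=w$ and $f_2=c_0\Theta$, evaluated at the changed time. For the first, $f_1=P$ at the changed time and $f_2=w$. In that case we measure time from $t_0$, start at a small positive time after subtracting the initial error, and let that time tend to zero.

Thus $\U(A_0t)\le\G w(t)\le\U(t/A_0)$ for $t\ge A_0t_0$. For $t\ge t_1:=2A_0^3t_0$, \eqref{BC} and \eqref{Ut} give
\begin{align*}
t\,w^m(t)&\lesssim\G w(t)-\G w(2t)\le\U(t/A_0)-\U(2A_0t)\lesssim t\,\Theta^m(t),\\
t\,w^m(t)&\gtrsim\G w\big(t/(2A_0^2)\big)-\G w(t)\ge\U\big(t/(2A_0)\big)-\U(t/A_0)\gtrsim t\,\Theta^m(t).
\end{align*}
So $W(t):=w(t_1+t)$ is a solution with $W(t)\asymp\Theta(1+t)$ for $t\ge0$, and $W(0)\asymp F$. Comparison with the solutions $\m W(\m^{m-1}t)$ proves (a). It also reduces (b) to the bound $u(t_*)\gtrsim F$.

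To prove this bound, put $Z(t):=\int_{t_*/3}^tu^m\,\rd\tau$. By (S2) and (S4), $Z(2t_*/3)$ is continuous and not identically zero. Choose a nontrivial $0\le\chi\in C^\infty_c(M)$ with $\chi<Z(2t_*/3)$ on its support. The function $Z_0:=\G W(0)-\G W(1)$ satisfies $Z_0\asymp F^m$ and $|LZ_0|\lesssim F$. On $[2t_*/3,t_*]$ consider
\[
E:=\chi+\delta\,(t-2t_*/3)\,Z_0-Z .
\]
Outside the support of $\chi$ we have $L\chi\le-2cF$ for some $c>0$. If $\delta$ is small, then $E<0$ on the support, and outside it
\[
LE\le u-cF,\qquad\partial_tE=\delta Z_0-u^m\le(cF)^m-u^m .
\]
By Lemma \ref{MP}(b), $E\le0$. Hence $Z(t_*)\gtrsim F^m$, and \eqref{BC} gives $u(t_*)\gtrsim F$.
\end{proof}

\section{On the class of initial data. Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

For $f\ge0$ and $k\in\{1,m\}$ put
\[
[f]_k:=\sup_{x\in M}\frac1{F(x)^k\,\ell(x)^N}\int_{B_{\ell(x)}(x)}f\dg,\qquad\sigma_x:=\ell(x)^{2s}=F(x)^{m-1}\le1 .
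\]
We have
\begin{equation}\label{avg}
T_{\delta\sigma_x}f(x)\lesssim\delta^{-\frac N{2s}}\,[f]_k\,F(x)^k\qquad\text{for }0<\delta\le2 .
\end{equation}
Indeed, by \eqref{Tk} the kernel is $\lesssim\delta^{-N/2s}\sigma_x(\ell(x)+r)^{-N-2s}$ on $B_1(x)$, and $\lesssim\sigma_xK$ outside. These majorants and $F$ vary by bounded factors on each ball $B_{\ell(y)}(y)$. A covering argument therefore allows us to replace $f$ by $C[f]_kF^k$. The ball $B_1(x)$ then contributes the right-hand side of \eqref{avg}, and by \eqref{KF} its complement contributes $\lesssim[f]_k\sigma_xF(x)\le[f]_kF(x)^k$.

If $u_0$ is bounded and $Z(t):=\int_0^tu^m\rd\tau$, then (S4) and \eqref{GT} give
\begin{equation}\label{mass}
\int_\sigma^{2\sigma}T_\theta u(t)\,\rd\theta=\int_\sigma^{2\sigma}T_\theta u_0\,\rd\theta-T_\sigma Z(t)+T_{2\sigma}Z(t).
\end{equation}

\begin{prop}\label{class}
Let $0\le u_0\in L^1(M)$.
\begin{itemize}
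\item[(a)] If $[u_0]_1\le A$, then $u(t)\le C_{A,t}\,F$ for every $t>0$.
\item[(b)] If $u(t_1)\lesssim F$ for some $t_1>0$, then $[u_0]_1<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By monotone approximation we may assume that $u_0$ is bounded with compact support. By Proposition \ref{twosided}(a), $S(t):=\sup u(t)/F$ is then locally bounded. Thus $[Z(t)]_m$ is continuous and vanishes at $t=0$. Let $t_*\le1$ be the largest time with $[Z(t_*)]_m\le1$. From \eqref{mass} with $\sigma=\sigma_x$, \eqref{avg} and the lower bound in \eqref{Tk}, we get $[u(t)]_1\lesssim A+1$ for $t\le t_*$.

Let $0<t<t_*$, $h:=\min\{t,t_*-t\}$ and $0<\delta\le1$. By \eqref{BC} and \eqref{GT},
\[
h\,u^m(t,x)\lesssim\G\big(u(t)-u(t+h)\big)(x)\le\int_0^{\delta\sigma_x}T_\theta u(t)(x)\,\rd\theta+T_{\delta\sigma_x}Z(t_*)(x).
\]
By \eqref{KF} and \eqref{avg}, this gives $hS(t)^m\lesssim\delta S(t)+\delta^{-N/2s}$. Take $\delta=h^\kappa$, with $\kappa\in(0,1)$ so small that $(1+\frac{N\kappa}{2s})\frac{m-1}m<1$. Then $S(t)^{m-1}\lesssim h^{-\alpha}$ for some $\alpha\in(0,1)$, and
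\[
[Z(t_*)]_m\lesssim\int_0^{t_*}S(t)^{m-1}[u(t)]_1\,\rd t\lesssim(A+1)\,t_*^{1-\alpha}.
\]
So $t_*\ge c_A>0$, and $S(t)\lesssim t^{-\alpha p}$ for $t\le c_A/2$. Later times are covered by Proposition \ref{twosided}(a).

(b) Suppose that $[u_0]_1=\infty$, and let $A$ be large. There are points $x$, arbitrarily far from $o$, and bounded data $0\le v_0\le u_0$ supported in $B_{\ell(x)}(x)$, of mass $\m=A\,F(x)\ell(x)^N$. Put
\[
\theta_0:=(\m^{m-1}t_1)^{2s\vartheta}=(A^{m-1}t_1)^{2s\vartheta}\,\sigma_x\ge\sigma_x .
\]
By (S3), the solution $v$ with datum $v_0$ satisfies $\int_0^{t_1}\|v^m\|_1\rd t\lesssim\m\,\theta_0$. Apply \eqref{mass} to $v$ with $\sigma=C_1\theta_0$, where $C_1$ is a large constant independent of $A$. We may take $x$ so far that $\sigma\le1$. By \eqref{Tk},
\[
\frac1\sigma\int_\sigma^{2\sigma}T_\theta v(t_1)(x)\,\rd\theta\ge\m\,\sigma^{-\frac N{2s}}\Big(c-\frac C{C_1}\Big)\gtrsim A^{2s\vartheta}\,t_1^{-N\vartheta}F(x).
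\]
Since $v\le u$, the left-hand side is $\lesssim F(x)$ by \eqref{KF}, uniformly in $A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For existence and uniqueness we follow the method of \cite{Pi,V1}. By (S1) we may take $\m=1$. Let $u_j$ be the solution with datum $T_{1/j}(\cdot,o)$. By \eqref{Tk} the quantities $[u_j(0)]_1$ are bounded, so $u_j(t)\le C_tF$ uniformly in $j$. The potentials $\G u_j(0)=\int_{1/j}^\infty T_\sigma(\cdot,o)\,\rd\sigma$ increase with $j$. By \eqref{potcomp}, so do $\G u_j(t)$, which therefore converge for $t>0$.

These potentials are concave in $t^{-p}$, so their time derivatives $-u_j^m$ converge a.e. By dominated convergence, $u_j(t)$ converges in $L^1$ for a.e.\ $t$, and by (S1) for all $t>0$. The limit $\B$ is a solution after each positive time, of mass at most one. For $\chi\in C_c^\infty(M)$, (S3), (S4) and \eqref{GT} give
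\[
\Big|\int_M(u_j(t)-u_j(0))\chi\dg\Big|\le\|L\chi\|_\infty\int_0^t\|u_j^m\|_1\,\rd\tau\lesssim t^{2s\vartheta}.
\]
Hence $\B$ is a fundamental solution. Proposition \ref{twosided} shows that
\begin{equation}\label{Bbound}
\B(t)\asymp\Theta(1+t)\qquad\text{for }t\ge t_0,\ \text{ for each }t_0>0 .
\end{equation}

Let now $v$ be any fundamental solution of unit mass. As $t\downarrow0$, $\G v(t)$ increases, and $\int\chi\,\G v(t)\dg\to\G\chi(o)$ for $\chi\in C_c^\infty(M)$. So $\G v(t)\le\G(\cdot,o)$. By lower semicontinuity of the kernel, $\G v(t)\uparrow\G(\cdot,o)$ at every point. If $v_1,v_2$ are two such solutions and $\tau>0$, Dini's theorem shows that $(\G v_1(\tau)-\G v_2(\varepsilon))_+\to0$ uniformly as $\varepsilon\to0$. By \eqref{potcomp}, $\G v_1(t+\tau)\le\G v_2(t)$. Letting $\tau\to0$ and exchanging the two solutions, we get $v_1=v_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
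In view of \eqref{Bbound}, the lower bound is Proposition \ref{twosided}(b). Propositions \ref{class}(a) and \ref{twosided}(a) show that (i) implies (iii), and (iii) trivially implies (ii). Since $\B(t)\asymp F$ for fixed $t$, Proposition \ref{class}(b) shows that (ii) implies (i).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

Let $\SL$ be the set of solutions, fundamental ones included, such that $\Lambda^{-1}\Theta\le u\le\Lambda\Theta$ for $t\ge1$. Constants may now depend on $\Lambda$. For $u\in\SL$ we write
\[
U(t):=\G u(t)=\int_t^\infty u^m\,\rd\tau,\qquad Z(t):=U(1)-U(t)=\int_1^tu^m\,\rd\tau .
\]
Here we used that $\G u(t)\to0$ as $t\to\infty$, by (S3). Integrating \eqref{Theta} in time, and recalling \eqref{Thetaout} and that $|\log(t^p\gamma(b))|\asymp|\xi|$, we find
\begin{equation}\label{Ubound}
U(t)\asymp t^{-p}\phi\big(t^p\gamma(b)\big),\qquad\phi(y):=\begin{cases}y&\text{if }y\le1,\\(1+\log y)^q&\text{if }y\ge1.\end{cases}
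\end{equation}
In particular $U(1)\asymp\gamma(b)$. For any fixed $C_0$ and for $t\ge2$ we also have
\begin{equation}\label{UZ}
U\asymp t\,\Theta^m\quad\text{if }\xi\ge-C_0,\qquad\qquad Z\asymp t\,\Theta^m\quad\text{if }\xi\le C_0 .
\end{equation}
We shall use an elementary property of monotone functions.
\begin{itemize}
\item[(T)] Suppose that $\tau^{mp}f_j(\tau)$ is nondecreasing on $[\frac12,2]$ and that $\int_1^\tau f_j\to\int_1^\tau f$ for each $\tau$, with $f$ continuous. Then $f_j(1)\to f(1)$.
\end{itemize}
We treat separately the regions where $\xi\to+\infty$, where $\xi$ is bounded, and where $\xi\to-\infty$.

\subsection{The inner region}
Here all solutions have the same behaviour.

\begin{lem}\label{inner}
As $\xi(t,x)\to+\infty$, uniformly for $u,\tilde u\in\SL$, we have $u^m\sim p\,U/t$ and $\tilde u\sim u$.
\end{lem}

\begin{proof}
Let $V:=t^pU$. By \eqref{Ubound} and \eqref{UZ}, $(t^pu)^m\ge cV$ wherever $V\ge1$. For $A>0$ and $0<\delta<1/2$ set
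\[
\Psi(y):=y+A\int_0^y\min\{1,z^{-\delta}\}\,\rd z,\qquad S:=t^{-p}\Psi(V).
\]
By (L3), $LS\ge f_2:=\Psi'(V)u$. Since $U$ decreases in time, $t^{2p}f_2$ is nondecreasing. Moreover
\[
-\partial_tS=\Psi'(V)\,u^m+p\,t^{-mp}\big(\Psi(V)-V\Psi'(V)\big).
\]
The last bracket vanishes for $V\le1$ and is at most $2\delta AV^{1-\delta}$ for $V\ge1$. Also $(\Psi')^m-\Psi'\ge(m-1)A\min\{1,V^{-\delta}\}$. If $2p\delta\le(m-1)c$, it follows that $-\partial_tS\le f_2^m$.

For $A$ large we have $\tilde U(1)\le S(1)$, where $\tilde U:=\G\tilde u$. Lemma \ref{MP}(b) gives $\tilde U\le S$ for all $t\ge1$. As $\xi\to+\infty$ we have $V\to\infty$, so $S/U\to1$. By symmetry, $\tilde U\sim U$.

Apply this to the solutions $\tilde u(t)=\tau^pu(\tau t)$ with $1\le\tau\le2$, after enlarging $\Lambda$. We obtain $U(\tau t)/U(t)\to\tau^{-p}$ for these $\tau$, and hence for $\tau\in[\frac12,2]$. Property (T), with $f_j(\tau)=t\,u^m(\tau t)/U(t)$ along any sequence, gives $u^m\sim pU/t$. The same holds for every element of $\SL$, and the lemma follows.
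\end{proof}

\subsection{The front}
Here the solution is determined by the nearby values of the initial potential. We first need a modulus of continuity.

\begin{lem}\label{cont}
Let $u\in\SL$, $t\ge4$ and $|\xi(t,x_0)|\le C_0$. The solution $v(\tau):=t^pu(t\tau)$ is continuous at $(1,x_0)$, with a modulus independent of $u$, $t$ and $x_0$.
\end{lem}

\begin{proof}
For $\tau\in[\frac14,3]$ we have $v\asymp1$ on $B_2(x_0)$. By Lemma \ref{shell}, for every $k>0$,
\begin{equation}\label{tailv}
\int_{M\setminus B_1(x_0)}K(x_0,y)\,v(\tau,y)^k\dg(y)\le C_k .
\end{equation}
Let $\partial^h$ be the forward difference quotient in time, and put $D:=-\partial^h\G v$. Then $LD=-\partial^hv$ and $\partial_\tau D=\partial^h(v^m)$. On $B_2(x_0)$ we have $\partial^h(v^m)=a\,\partial^hv$ with $0<a_0\le a\le a_1$, and $\partial^hv\ge-C$ by (S2). Therefore
\[
(\partial_\tau+a_0L)D\ge-C,\qquad(\partial_\tau+a_1L)D\le C\qquad\text{on }B_2(x_0).
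\]
At any point $y$, again by (S2), the absolute values of these two expressions have integral over $[\frac12,2]$ at most $C(v+v^m)(3,y)$. We insert these bounds in Duhamel's formula, using $T_\sigma\lesssim\sigma K$ and \eqref{tailv} outside $B_2(x_0)$, and let $h\to0$. For $x\in B_1(x_0)$ and $\frac12\le\tau-\theta<\tau\le2$ we obtain
\begin{equation}\label{duh}
T_{a_0\theta}\,v^m(\tau-\theta)(x)-C\theta\le v^m(\tau,x)\le T_{a_1\theta}\,v^m(\tau-\theta)(x)+C\theta .
\end{equation}

Let ${\rm osc}(\delta)$ be the oscillation of $v^m$ on $\{|\tau-1|\le\delta^{2s}\}\times B_\delta(x_0)$. Apply the upper bound in \eqref{duh} at one point of this cylinder and the lower bound at another, both with $\tau-\theta=1-2\delta^{2s}$. The two kernels are probability densities. By \eqref{Tk}, both are $\gtrsim\delta^{-N}$ on $B_\delta(x_0)$ and $\lesssim\delta^{2s}K(x_0,\cdot)$ outside $B_{2\delta}(x_0)$. Using \eqref{tailv}, for $A$ large and $(A\delta)^{2s}\le1/2$ we get
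\[
{\rm osc}(\delta)\le(1-c)\,{\rm osc}(A\delta)+CA^{-2s},
\]
with $c,C>0$ independent of $A$. We iterate this inequality, and then take $A$ large.
\end{proof}

In the next lemma the poles are allowed to vary.

\begin{lem}\label{front}
Let $u_j,\tilde u_j$ belong to $\SL$ with respect to poles $o_j,\tilde o_j$, and let $t_j,\tilde t_j\to\infty$ and $x_j\in M$. Put $Y_j:=t_j^p\,\G u_j(1)$ and $\tilde Y_j:=\tilde t_j^{\,p}\,\G\tilde u_j(1)$. Suppose that $Y_j(x_j)\asymp1$ and that $Y_j/\tilde Y_j\to1$ uniformly on $B_k(x_j)$ for every $k$. Then
\[
t_j^p\,u_j(t_j,x_j)\sim\tilde t_j^{\,p}\,\tilde u_j(\tilde t_j,x_j).
\]
\end{lem}

\begin{proof}
We omit the index on the functions. Let $v(\tau):=t_j^pu_j(t_j\tau)$ and $V:=\G v$, and define $\tilde v,\tilde V$ likewise. By \eqref{Ubound}, $V(\tau)\asymp\tau^{-p}\phi(\tau^pY)$. We claim that there is $A>1$ such that, for any $\delta,\varepsilon,k>0$ and all large $j$,
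\begin{equation}\label{start}
V(A^2\delta)\le\tilde V(\delta)+\varepsilon Y\qquad\text{on }B_k(x_j).
\end{equation}
Where $(A\delta)^pY\ge1$ we have $V(A^2\delta)\le CA^{-p}(1+\log A)^q\,\tilde V(A\delta)\le\tilde V(\delta)$, if $A$ is large. Where $(A\delta)^pY\le1$ we use \eqref{UZ} and \eqref{Thetaout}. Since $R/b\to1$ on $B_k(x_j)$, they give
\[
Y-V(\tau)\asymp\tilde Y-\tilde V(\tau)\asymp\tau\,Y^m\big(1+|\log(\tau^pY)|\big)^{-sm}\qquad\text{for }\delta\le\tau\le A\delta,
\]
with constants independent of $A,\delta,k$. For $A$ large, $Y-V(A\delta)\ge\tilde Y-\tilde V(\delta)$. Hence $V(A^2\delta)\le\tilde V(\delta)+Y-\tilde Y$, and \eqref{start} is proved.

Fix a small $\delta>0$, and let $\tilde r,\rho$ be as in (L4), with centre $x_j$. Since $b$ is Lipschitz, $a:=m\tilde v^{m-1}\le C_\delta\,\tilde r^s$ for $\tau\in[\delta,2]$. Consider on this interval
\[
E(\tau):=V\big(\tau+(A^2-1)\delta\big)-\tilde V(\tau)-\varepsilon Y-\varepsilon\,e^{\kappa(\tau-2)}\rho .
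\]
We have $LY\ge0$ and $aL\rho\ge-C'_\delta\,\rho$. With $\kappa=C'_\delta$, the convexity of the $m$-th power shows that $E$ satisfies condition (a) of Lemma \ref{MP}. By \eqref{Ubound}, $V(A^2\delta)\le\varepsilon Y+C_{\delta,\varepsilon}$ on $M$. So $E(\delta)\le0$ outside $B_k(x_j)$ for some $k=k(\delta,\varepsilon)$. By \eqref{start} the same holds inside, for large $j$. Therefore $E\le0$.

Evaluate at $x_j$, where $V$ is uniformly Lipschitz in time on $[\frac12,3]$, and let $j\to\infty$, $\varepsilon\to0$ and $\delta\to0$, in this order. After exchanging the two solutions, we find that $V(\tau,x_j)-\tilde V(\tau,x_j)\to0$ for $\tau\in[\frac12,2]$. Thus the averages of $(v^m-\tilde v^m)(\cdot,x_j)$ over each interval $[1,1+h]$ tend to zero. Lemma \ref{cont} concludes the proof.
\end{proof}

\subsection{The tail}
Here the solution consists of the mass that has arrived from the inner region by a single jump.

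\begin{lem}\label{tail}
Let $u_j\in\SL$, $t_j\to\infty$ and $x_j\to\omega\in\partial M$, with $\xi(t_j,x_j)\to-\infty$. Suppose that $\G u_j(1,y)/\G(y,o)\to H_0$ as $j\to\infty$ and $y\to\omega$. Then
\begin{equation}\label{taileq}
u_j(t_j,x_j)\sim H_0\int_{\{b\le R(t_j)\}}K(x_j,y)\,\G(y,o)\dg(y).
\end{equation}
\end{lem}

\begin{proof}
Write $u,t,x_0$ for $u_j,t_j,x_j$, and put $R:=R(t)$, $\Theta_0:=\Theta(t,x_0)$, $\Omega:=B_1(x_0)$ and
\[
J:=\int_{\{b\le R\}}K(x_0,y)\,U(1,y)\dg(y).
\]
By Lemma \ref{shell} and \eqref{sum1}, $J\asymp\Theta_0$. By \eqref{Theta} and \eqref{Thetaout}, both $t\Theta_0^m$ and $F(x_0)$ are $o(J)$.

We first check that $J$ is asymptotic to the right-hand side of \eqref{taileq}. By the last assertion of Lemma \ref{shell}, the points with $(x_0|y)\le A$ contribute at most $C_AF(x_0)=o(J)$ to either integral. The other points lie in an arbitrarily small neighbourhood of $\omega$ when $A$ and $j$ are large, and there the hypothesis applies. So it suffices to prove that $u(t,x_0)\sim J$.

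Fix $\delta,\varepsilon\in(0,1)$. By \eqref{UZ},
\[
|Z(\tau)-U(1)\mathbf 1_{\{b\le R\}}|\le C_\delta\,t\,\Theta^m(t)\qquad\text{on $M$, for }\delta t\le\tau\le2t .
\]
On $S_i$ we have $e^i\,t\,\Theta^m(t)\lesssim R^{s-1}e^{-c|i-R|}$. By Lemma \ref{shell} and \eqref{sum2}, the integral of $K(x_0,\cdot)\,t\,\Theta^m(t)$ over $M\setminus\Omega$ is therefore $o(J)$. Since $|\nabla K|\lesssim K$, there is $r_0=r_0(\varepsilon)<1/2$ such that, for large $j$,
\begin{equation}\label{far}
\Big|\int_{M\setminus\Omega}K(x,y)Z(\tau,y)\dg(y)-J\Big|\le\frac\varepsilon2J\qquad\text{for }x\in B_{r_0}(x_0),\ \delta t\le\tau\le2t .
\end{equation}
Let $0\le\chi\le1$ be a smooth radial function supported in $B_{r_0}(x_0)$, with $\chi(x_0)=1$ and $|L\chi|\le C_\varepsilon$. By \eqref{UZ} and \eqref{Thetaout}, $Z(\tau)\le C_1\tau J^m$ on $\Omega$ in this range of $\tau$, with $C_1$ independent of $\delta$. Put $J_\pm:=(1\pm\varepsilon)J$ and
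\begin{align*}
E_1&:=Z-(\tau-\delta t)J_+^m-C_1\delta\,tJ^m-2C_1tJ^m(1-\chi),\\
E_2&:=(\tau-\delta t)J_-^m-2tJ^m(1-\chi)-Z .
\end{align*}
Both functions are nonpositive in $\Omega$ at $\tau=\delta t$, and in $\Omega\setminus B_{r_0}(x_0)$ at all times. We have $LZ=u(1)-u(\tau)$, and $u(1)=o(J)$ on $\Omega$. On $B_{r_0}(x_0)$, the terms other than $Z$ contribute $O(C_\varepsilon tJ^m)=o(J)$ to the function $\hat f$ of Lemma \ref{MP}. By \eqref{far},
\begin{alignat*}{3}
\hat f&\le J_+-u,\qquad&\partial_\tau E_1&=u^m-J_+^m\qquad&&\text{for }E_1,\\
\hat f&\le u-J_-,&\partial_\tau E_2&=J_-^m-u^m&&\text{for }E_2 .
\end{alignat*}
Lemma \ref{MP}(b) gives $E_1,E_2\le0$ in $\Omega$. Since $\delta$ and $\varepsilon$ are arbitrary, $Z(\theta t,x_0)/(tJ^m)\to\theta$ for $\theta\in[\frac12,2]$. By (T), $u^m(t,x_0)\sim J^m$.
\end{proof}

\subsection{Conclusion of the proof}
The integral \eqref{H} is conserved in time. Indeed, if $u_0\lesssim F$, then $\G u_0-\G u(1)=O(F^m)$ is negligible with respect to $\G(\cdot,o)$ at infinity. By Lemma \ref{martin}, $\int\PP(\cdot,\omega)u(1)\dg=H(\omega)$. This extends to $u_0\in\X$ by monotone convergence. Since $u(1)\lesssim F$, Lemma \ref{martin} shows that $H$ is finite and continuous, and that
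\begin{equation}\label{limU}
\G u(1,x)/\G(x,o)\to H(\omega)\qquad\text{as }x\to\omega .
\end{equation}
The data $T_{1/j}(\cdot,o)$ have potential $\G(\cdot,o)+O(F)$ at infinity, so they have $H\equiv1$. By dominated convergence, $\int\PP(\cdot,\omega)\B(1)\dg=1$. For $\m$ in a compact subset of $(0,\infty)$, \eqref{Bbound} shows that the solutions $\B_\m$ lie in a fixed class $\SL$ and that $\G\B_\m(1)=\m\,\G\B(1)+O(F^m)$. Hence, uniformly for such $\m$,
\begin{equation}\label{limB}
\G\B_\m(1,x)/\G(x,o)\to\m\qquad\text{as }r(x,o)\to\infty .
\end{equation}

Take $t_j\to\infty$ and $x_j\ne o$, and put $\m_j:=H(\omega(x_j))$. Passing to a subsequence, $\xi(t_j,x_j)$ tends to $+\infty$, stays bounded, or tends to $-\infty$. In the first case, $u(t_j,x_j)\sim\B_{\m_j}(t_j,x_j)$ by Lemma \ref{inner}. In the other two cases we may assume that $x_j\to\omega\in\partial M$. Then $\m_j\to H(\omega)$, and the balls $B_k(x_j)$ converge to $\omega$ too. By \eqref{limU} and \eqref{limB}, Lemma \ref{front} or Lemma \ref{tail} gives the same conclusion. This proves \eqref{relerr}.

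By the Martin representation, \eqref{moments} is equivalent to $H\equiv\m$. If this holds and $u_0\in\X$, then $u/\B_\m\to1$ by \eqref{relerr}; the point $x=o$ is covered by Lemma \ref{inner}. Conversely, if $u/\B_\m\to1$ uniformly, then $u_0\in\X$ by Theorem \ref{T2}. Along a sequence as in Lemma \ref{tail} the ratio tends to $H(\omega)/\m$, so $H\equiv\m$.\qed

\section{The hyperbolic space. Proof of Theorem \ref{T4} and Corollary \ref{C5}}\label{S7}

Let $M=\HN$. All kernels are functions of the distance, and $\B$ is radial by uniqueness. From now on $r=r(x,o)$, and $\xi=n(r_*(t)-r)+O(1)$. We have $g(r)=\int_r^\infty\mathcal A^{-1}\sim1/(n\mathcal A(r))$. The heat kernel estimate of \cite{DM} reads
\[
h_t(r)\asymp t^{-\frac N2}(1+r)(1+r+t)^{\frac{N-3}2}\,e^{-nr}\,e^{-\frac{(r-nt)^2}{4t}} .
\]
In the integrals defining $g$, $\G$ and $K$, the times with $|nt-r|\ge\varepsilon r$ are thus exponentially negligible as $r\to\infty$. Consequently
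\begin{equation}\label{exact}
\G(r)\sim\frac{g(r)}{\Gamma(s)}\Big(\frac rn\Big)^{s-1},\qquad K(r)\sim\frac{s\,g(r)}{\Gamma(1-s)}\Big(\frac rn\Big)^{-1-s}.
\end{equation}

Let $\overline K(r,\beta)$ be the mean of $K(x,\cdot)$ over $\partial B_\beta(o)$. We claim that
\begin{equation}\label{mean}
\overline K(r,\beta)\sim\frac{s\,g(r\vee\beta)}{\Gamma(1-s)}\Big(\frac{|r-\beta|}n\Big)^{-1-s}\qquad\text{as }|r-\beta|\to\infty .
\end{equation}
The mean of $g(x,\cdot)$ is exactly $g(r\vee\beta)$, by harmonicity. By the law of cosines, the proportion of the sphere where $(x|y)\ge i$ is $\lesssim e^{-ni}$. Since $r(x,y)=r+\beta-2(x|y)$, summing over $i$ shows that the points with $r(x,y)\ge|r-\beta|+2A$ contribute $\lesssim e^{-nA}g(r\vee\beta)$ to this mean. As $r(x,y)\ge|r-\beta|$ on the whole sphere, \eqref{mean} follows from \eqref{exact}.

\begin{proof}[Proof of Theorem \ref{T4}]
We first determine the behaviour of $\B$ in the three regions.

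\smallskip\noindent\textbf{The tail.} Let $t\to\infty$ and $r-r_*\to\infty$. The set $\{b\le R\}$ is a ball of radius $r_*+O(1)$, and any fixed ball contributes $O(F)=o(\Theta)$ to \eqref{taileq}. By Lemma \ref{tail}, \eqref{exact}, \eqref{mean} and \eqref{beta},
\begin{equation}\label{Btail}
\B(t,r)\sim n\,g(r)\,\frac{s\sin\pi s}\pi\int_0^{r_*}\beta^{s-1}(r-\beta)^{-1-s}\rd\beta\sim\Pi(t,r).
\end{equation}
By \eqref{rstar},
\begin{equation}\label{const}
t^pe^{-nr_*}r_*^{s-1}\to(n/p)^{1-s}.
\end{equation}
Hence $\Pi(t,r)\sim C_-t^{-p}e^{-n(r-r_*)}(r-r_*)^{-s}\,r_*/r$ in this region.

\smallskip\noindent\textbf{The inner region.} Put $\tilde r:=(1+r^2)^{1/2}$. Let $\psi$ be smooth and nondecreasing, with $\psi(z)=0$ for $z\le0$ and $\psi(z)=z^q$ for $z\ge1$. We claim that, as $z:=a-\tilde r(x)\to\infty$, uniformly in $a$ and $x$,
\begin{equation}\label{marchaud}
L[\psi(a-\tilde r)](x)\sim\frac{s\,n^s}{\Gamma(1-s)}\int_0^\infty\frac{z^q-(z-\beta)_+^q}{\beta^{1+s}}\,\rd\beta=\frac{n^s\,\Gamma(1+q)}{\Gamma(1+sp)}\,z^{sp}.
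\end{equation}
Write the left-hand side as a principal value integral against $K$. Since $K$ is radial, the ball $B_1(x)$ contributes $O(z^{q-1})$ by Taylor's formula. For fixed $A$, the remaining points with $r(y,o)\le r+A$ also contribute $O(z^{q-1})$, by the exponential factor in Lemma \ref{shell}. On the other spheres we use \eqref{mean}, and then let $A\to\infty$. Since $q-1<sp$, this proves \eqref{marchaud}. The last equality there is the formula for the Marchaud derivative of a power.

Let $z:=r_*(t)-\tilde r$, $U:=\G\B$ and $c_*:=C_+^m/p$. Fix $t_0$ such that $r_*'\asymp1/t$ for $t\ge t_0$. By \eqref{Ubound}, $t^pU\le C'$ where $z\le0$, and $t^pU\asymp(1+z)^q$ where $z\ge0$. For $\varepsilon\in(0,1)$ and $A$ large define
\[
S_+:=t^{-p}\big[(1+\varepsilon)c_*\psi(z+A)+C'\big],\qquad S_-:=(1-\varepsilon)\,c_*\,t^{-p}\psi(z-A).
\]
Then $S_-\le U\le S_+$ at $t=t_0$. Where $U>S_+$ we have $z+A\ge A$, and where $S_->U$ we have $z-A\gtrsim A$. On these sets, \eqref{marchaud} and the value of $C_+$ give
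\begin{align*}
LS_\pm&=(1\pm\varepsilon+o(1))\,C_+t^{-p}(z\pm A)^{sp},\\
-\partial_tS_\pm&=(1\pm\varepsilon+o(1))\,\big[C_+t^{-p}(z\pm A)^{sp}\big]^m,
\end{align*}
as $A\to\infty$. Choose $\theta\in(\frac1m,1)$ and put $f_\pm:=(1\pm\varepsilon)^\theta C_+t^{-p}(z\pm A)_+^{sp}$. For $A$ large, Lemma \ref{MP}(b) applies to $U-S_+$ with $(f_1,f_2)=(\B,f_+)$, and to $S_--U$ with $(f_1,f_2)=(f_-,\B)$. So $S_-\le U\le S_+$ for all $t\ge t_0$. Therefore $U\sim c_*t^{-p}z^q$ as $z\to\infty$, and Lemma \ref{inner} gives
\begin{equation}\label{Binner}
\B(t,r)\sim C_+t^{-p}(r_*(t)-r)^{sp}\qquad\text{as }r_*(t)-r\to\infty .
\end{equation}

\smallskip\noindent\textbf{The front.} Let $t_j,\tilde t_j\to\infty$ and $z_j,\tilde z_j\to z\in\R$. In the upper half-space, let $x_0=(0,\dots,0,1)$. Place poles $o_j,\tilde o_j$ vertically above $x_0$, at distances $r_*(t_j)-z_j$ and $r_*(\tilde t_j)-\tilde z_j$. Then $r(x,o_j)=r_*(t_j)-z-\log x_N+o(1)$ locally uniformly, and similarly for $\tilde o_j$.

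Consider the fundamental solutions of unit mass with these poles. By \eqref{limB}, \eqref{exact} and \eqref{const}, the functions $Y_j,\tilde Y_j$ of Lemma \ref{front} converge locally uniformly to the same positive multiple of $e^{nz}x_N^n$. That lemma and Theorem \ref{T1} show that
\begin{equation}\label{Bfront}
\Phi(z):=\lim_{t\to\infty,\ z'\to z}t^p\,\B\big(t,r_*(t)-z'\big)
\end{equation}
exists and is positive. Since the limit is joint, $\Phi$ is continuous and the convergence is locally uniform. We have $r_*(\tau t)=r_*(t)+\frac pn\log\tau+o(1)$, so $\Phi$ is nondecreasing by (S2).

For the same reason, the solutions $t_j^p\B(t_j\tau)$ with poles $o_j$ and $z_j=0$ converge locally uniformly to $\tau^{-p}\Phi(\frac pn\log\tau+\log x_N)$. By (L2) and \eqref{tailv} with $k=2m$, their $m$-th powers are uniformly integrable against $|L\chi|\dg$ for each $\chi\in C_c^\infty$. The limit is therefore a distributional solution.

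\smallskip\noindent\textbf{Matching.} Comparing \eqref{Bfront} with \eqref{Binner} and \eqref{Btail} gives \eqref{Phi}. The three relations together then give
\[
\B(t,r)\sim t^{-p}\,\Phi(r_*(t)-r)\min\{1,r_*(t)/r\}\qquad\text{uniformly in }r .
\]
By \eqref{Phi}, $\log\Phi$ is uniformly continuous. Also $r_*(\m^{m-1}t)=r_*(t)+\frac1n\log\m+o(1)$, locally uniformly in $\m$. Since $\B_\m(t)=\m\,\B(\m^{m-1}t)$, formula \eqref{intro} follows from Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Note that $\Pi(t)$ has unit mass. Let first $u_0\in\X$ be nontrivial. Given $\varepsilon>0$, Lemma \ref{tail} and \eqref{Btail} provide $A$ such that $|u-H\Pi|\le\varepsilon\Pi$ for $r\ge r_*+A$ and large $t$. In the ball of radius $r_*+A$, both $\Theta$ and $\Pi$ have mass $O(r_*^{s-1})$. This proves the claim for such data.

The Poisson kernel has mean one on $\mathbb S^n$, so the linear map $u_0\mapsto H\,\Pi(t)$ is a contraction in $L^1(\HN)$. By (S1) and the density of $\X$, the claim holds for all nonnegative integrable data.
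\end{proof}

\section{Open problems}\label{S8}

Our arguments leave the following questions unanswered.
\begin{itemize}
\item \textit{Rates of convergence.} Find the speed of convergence in \eqref{relerr} and \eqref{intro}. The error terms above suggest negative powers of $\log t$.
\item \textit{The travelling wave.} Decide whether $\Phi$ is, up to translations, the only positive monotone profile that generates a solution as in Theorem \ref{T4}.
\item \textit{Other geometries.} Find the analogue of \eqref{Theta} when the curvature tends to $0$ or to $-\infty$, or on symmetric spaces of higher rank, where \eqref{ancona} is not available.
\item \textit{Signed solutions.} Describe the large-time behaviour when $u_0$ changes sign, in particular near the directions where $H$ vanishes.
\end{itemize}

\end{document}
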